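\documentclass[12pt,leqno]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{center}
{\LARGE\bf Generation of integrated semigroups\\[3pt] by Taylor's formula}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small\noindent{\bf Abstract:}
We give a short, self-contained proof of Cachia's generation theorem, which
relates Hille-Yosida type estimates to the rate of convergence of integrated
semigroups at the origin. Taylor's formula and dominated convergence yield
one inequality for linear combinations of values of the resolvent, and the
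integrated semigroups are obtained from it by continuous extension. No
representation, inversion or uniqueness theorem for the Laplace transform is
used. We also show that two parameter ranges in the original statement have
to be excluded, and we prove a form of the theorem that includes them.}
\end{quote}

\section{Introduction}

The size of an integrated semigroup near $t=0$ is governed by the decay of the
derivatives of its resolvent. Cachia \cite[Theorem 2.1]{Cachia} made this
precise for the rates $t^\alpha$, extending the generation theorems of Arendt
\cite{Arendt} and Hieber \cite{Hieber}, which treat $\alpha=0$. Our purpose is
to give a simpler proof of his theorem. We write
$\hat f(\lambda)=\int_0^\infty e^{-\lambda t}f(t)\,dt$, and we call a family
$R(\lambda)\in{\cal L}(X)$ on a Banach space $X$ a pseudo-resolvent if
$R(\lambda)-R(\mu)=(\mu-\lambda)R(\lambda)R(\mu)$.

\begin{definition}\label{def}
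Let $\kappa\geq0$. A strongly continuous function $S:[0,\infty)\to{\cal L}(X)$
is a $\kappa$-times integrated semigroup if, on some half-line
$(\omega_0,\infty)$ with $\omega_0\geq0$, the transform $\hat S(\lambda)$
exists strongly and $\lambda^\kappa\hat S(\lambda)$ is a pseudo-resolvent. Its
generator is the (possibly multivalued) operator with this resolvent.
\end{definition}

The proof in \cite{Cachia} reduces to $\alpha=0$ by fractional integration in
$\lambda$, applies Widder's theorem \cite{Widder} to each functional, constructs
a function with values in a bidual, and shows that these values lie in the
original space. Another approach, found in \cite{HN}, \cite[Chapter 2]{ABHN} and
\cite{Kis1,Kis2}, represents a function $r$ in the form
$r(\lambda)=T(e^{-\lambda\,\cdot})$, with $T$ a bounded operator on an $L^1$
space; see also \cite{Bob}. The closest earlier result is that of Chojnacki
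\cite{Choj}, who characterizes such functions for the $L^1$ space of a general
measure.

We use the operator $T$ as well, and we do not claim that its existence is new.
The simplification lies in its construction, which is where the difficulty of
the theorem resides. We take from the theory of multiply monotone functions the
classical observation that Taylor's formula produces the kernels
$(1-\lambda t/n)_+^{n-1}$; see Williamson \cite{Will}, and Dubuc \cite{Dubuc}
for a proof of Bernstein's theorem from Taylor's formula and Helly's theorem.
Integrated against these kernels, the Post-Widder approximants of $r$ return $r$
\emph{exactly}, for every $n$. We can therefore take norms first and let
$n\to\infty$ afterwards, in an explicit scalar integral. Nothing has to be
proved about the convergence of the approximants or of their transforms.

\section{Hille-Yosida type estimates}

Given $\alpha\geq0$ and $\omega\in\mathbb R$, put $\omega_+=\max\{\omega,0\}$
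and $w(t)=t^\alpha e^{\omega t}$. For $\delta>0$ let
$g_\delta(t)=t^{\delta-1}/\Gamma(\delta)$ if $t>0$ and $g_\delta(t)=0$ if
$t\leq0$, and set
\[
d_\delta(s,t)=\int_0^t|g_\delta(t-u)-g_\delta(s-u)|\,w(u)\,du,
\qquad t>s\geq0 .
\]

\begin{theorem}\label{gen}
Let $\{R(\lambda)\}_{\lambda\in\Omega}$ be a pseudo-resolvent on $X$, where
$(\omega,\infty)\subset\Omega\subset\mathbb C$ and $\omega\in\mathbb R$, and let
$\kappa\geq\alpha\geq0$. Consider the following assertions.

(i) There are $M>0$ and $a\geq\omega_+$ such that
\begin{equation}\label{HY}
\left\|\left(\frac{R(\lambda)}{\lambda^\kappa}\right)^{(n)}\right\|
\leq M\,\frac{\Gamma(n+\alpha+1)}{(\lambda-\omega)^{n+\alpha+1}},
\qquad\lambda>a,\ n=0,1,2,\dots
\end{equation}

(ii) For each $\delta\in(0,1]$ there are a $(\kappa+\delta)$-times integrated
semigroup $S_\delta$ with
$R(\lambda)=\lambda^{\kappa+\delta}\hat S_\delta(\lambda)$ for
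$\lambda>\omega_+$, and a constant $M'$, such that
\[
\|S_\delta(t)-S_\delta(s)\|\leq M'(t-s)^\delta\,t^\alpha e^{\omega t},
\qquad t>s\geq0 .
\]

(iii) The same holds for each $\delta>0$, with the bound $M'd_\delta(s,t)$.

\noindent Then (i) and (iii) are equivalent. If $\omega\geq0$, they are also
equivalent to (ii).
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is Cachia's theorem. The statement in
\cite{Cachia} also admits $\delta>1$ and $\omega<0$ in $(ii)$, but in either case
the implication $(i)\Rightarrow(ii)$ fails for every non-zero $R$ satisfying
$(i)$; see Section \ref{examples}. Thus Theorem \ref{gen} contains every valid
case of that statement, and $(iii)$ covers the remaining parameters.

As in \cite[Theorem 2.2]{Cachia}, the resolvent equation plays almost no role,
and we prove a result on Laplace transforms first.

\begin{theorem}\label{lap}
Let $E$ be a Banach space, $\alpha\geq0$, $\omega\in\mathbb R$, $a\geq\omega_+$
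and $r\in C^\infty((a,\infty),E)$. Consider the following assertions.

(i) There is $M>0$ such that
\begin{equation}\label{W}
\|r^{(n)}(\lambda)\|\leq
M\,\frac{\Gamma(n+\alpha+1)}{(\lambda-\omega)^{n+\alpha+1}},
\qquad\lambda>a,\ n=0,1,2,\dots
\end{equation}

(ii) For each $\delta\in(0,1]$ there are $F_\delta:[0,\infty)\to E$ with
$F_\delta(0)=0$ and $r(\lambda)=\lambda^\delta\hat F_\delta(\lambda)$ for
$\lambda>a$, and a constant $M'$, such that
\begin{equation}\label{Holder}
\|F_\delta(t)-F_\delta(s)\|\leq M'(t-s)^\delta\,t^\alpha e^{\omega t},
\qquad t>s\geq0 .
\end{equation}

(iii) The same holds for each $\delta>0$, with the bound $M'd_\delta(s,t)$.

\noindent Then (i) and (iii) are equivalent, with $M'=M$. If $\omega\geq0$, they
are also equivalent to (ii).
\end{theorem}

The key step is the following inequality.

\begin{lemma}\label{key}
If (\ref{W}) holds, then for all $\lambda_1,\dots,\lambda_m>a$ and all scalars
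$c_1,\dots,c_m$,
\[
\Big\|\sum_jc_j\,r(\lambda_j)\Big\|
\leq M\int_0^\infty\Big|\sum_jc_j\,e^{-\lambda_jt}\Big|\,w(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $n\geq2$ and $\lambda>a$. Expand $r(\lambda)$ by Taylor's formula about a
point $v>\lambda$, with integral remainder. By (\ref{W}), each term
$(\lambda-v)^kr^{(k)}(v)/k!$ is $O(v^{-\alpha-1})$. Letting $v\to\infty$ and then
substituting $u=\omega+n/t$, we get
\begin{equation}\label{taylor}
r(\lambda)=(-1)^n\int_\lambda^\infty
\frac{(u-\lambda)^{n-1}}{(n-1)!}\,r^{(n)}(u)\,du
=\int_0^\infty\Big(1-\frac{(\lambda-\omega)t}{n}\Big)_+^{n-1}f_n(t)\,dt ,
\end{equation}
where
\[
f_n(t)=\frac{(-1)^n}{n!}\Big(\frac nt\Big)^{n+1}r^{(n)}\Big(\omega+\frac nt\Big)
\]
if $\omega+n/t>a$, and $f_n(t)=0$ otherwise. Estimate (\ref{W}) says that
$\|f_n(t)\|\leq M\gamma_nt^\alpha$, where
$\gamma_n=\Gamma(n+\alpha+1)/(n!\,n^\alpha)\to1$. Hence
\[
\Big\|\sum_jc_j\,r(\lambda_j)\Big\|\leq M\gamma_n\int_0^\infty
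\Big|\sum_jc_j\Big(1-\frac{(\lambda_j-\omega)t}{n}\Big)_+^{n-1}\Big|\,t^\alpha dt .
\]
For $x\geq0$ we have $(1-x/n)_+^{n-1}\leq e^{-x/2}$ and
$(1-x/n)_+^{n-1}\to e^{-x}$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
We first bound $d_\delta$. On $(0,t)$ we have $w\leq t^\alpha e^{\omega_+t}$.
Since $g_\delta$ is monotone on $(0,\infty)$, the integral defining $d_\delta$,
taken without the weight, equals $(2(t-s)^\delta+s^\delta-t^\delta)/\Gamma(\delta+1)$
for $\delta\leq1$ and $(t^\delta-s^\delta)/\Gamma(\delta+1)$ for $\delta\geq1$.
Thus
\begin{equation}\label{d}
d_\delta(s,t)\leq\frac{t^\alpha e^{\omega_+t}}{\Gamma(\delta+1)}\times
\begin{cases}2(t-s)^\delta,&\delta\leq1,\\ t^\delta-s^\delta,&\delta\geq1.\end{cases}
\end{equation}
In particular $(iii)$ implies $(ii)$ when $\omega\geq0$.
\medskip

$(i)\Rightarrow(iii)$. Let $L=L^1((0,\infty),w(t)dt)$ and
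$e_\lambda(t)=e^{-\lambda t}$. The functions $e_\lambda$, $\lambda>a$, span a
dense subspace of $L$. Indeed, fix $b>a$, and let $\varphi\in C_c(0,\infty)$ and
$\varepsilon>0$. Weierstrass' theorem, applied to $x^{-b}\varphi(-\ln x)$ on
$[0,1]$, gives a polynomial $P$ with
$|\varphi(t)-e^{-bt}P(e^{-t})|\leq\varepsilon e_b(t)$, and $e_b\in L$. By Lemma
\ref{key}, there is therefore a linear operator $T:L\to E$ with
\[
\|T\|\leq M,\qquad Te_\lambda=r(\lambda)\quad(\lambda>a).
\]
For $\delta>0$ and $t\geq0$ define
\[
k_t=g_\delta(t-\cdot)\in L,\qquad F_\delta(t)=Tk_t .
\]
Since $k_0=0$ and $\|k_t-k_s\|_L=d_\delta(s,t)$, we have $F_\delta(0)=0$ and
$\|F_\delta(t)-F_\delta(s)\|\leq Md_\delta(s,t)$. By (\ref{d}), the map
$t\mapsto k_t$ is continuous and
$\|k_t\|_L\leq Ct^{\alpha+\delta}e^{\omega_+t}$. So for $\lambda>a$ the Bochner
integral $\int_0^\infty e^{-\lambda t}k_t\,dt$ exists in $L$. By Fubini's theorem
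it is the function
\[
u\longmapsto\int_u^\infty e^{-\lambda t}g_\delta(t-u)\,dt
=\lambda^{-\delta}e_\lambda(u).
\]
Applying $T$ gives $\hat F_\delta(\lambda)=\lambda^{-\delta}r(\lambda)$.
\medskip

$(ii)$ or $(iii)\Rightarrow(i)$. Only $\delta=1$ is needed. Extend $F_1$ by zero
to $t<0$, and for $h>0$ put $D_h(t)=(F_1(t)-F_1(t-h))/h$. Since
$d_1(s,t)=\int_s^tw(u)\,du$, either hypothesis gives
$\|D_h(t)\|\leq M'e^{|\omega|h}w(t)$ for $t>0$. Moreover $\hat D_h=q_hr$, where
$q_h(\lambda)=(1-e^{-\lambda h})/(\lambda h)=\int_0^1e^{-\lambda hv}dv$.
Differentiating under the integral sign, we find
\[
\|(q_hr)^{(n)}(\lambda)\|\leq M'e^{|\omega|h}\int_0^\infty t^ne^{-\lambda t}w(t)\,dt
=M'e^{|\omega|h}\frac{\Gamma(n+\alpha+1)}{(\lambda-\omega)^{n+\alpha+1}} .
\]
As $h\to0$, $q_h$ tends to $1$ and its derivatives tend to $0$. Leibniz' rule
now gives (\ref{W}) with $M=M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
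The resolvent equation gives
$R(\lambda)=\sum_{k\geq0}(\mu-\lambda)^kR(\mu)^{k+1}$ for $\lambda$ near $\mu$.
Hence $r(\lambda)=R(\lambda)/\lambda^\kappa$ is analytic on $(\omega_+,\infty)$.

Assume $(i)$. Apply Theorem \ref{lap} with $E={\cal L}(X)$ and put
$S_\delta=F_\delta$. This function has the required increments, is norm
continuous, and is bounded by $Ct^{\alpha+\delta}e^{\omega_+t}$. So
$\hat S_\delta$ is analytic on $(\omega_+,\infty)$, and the identity
$R(\lambda)=\lambda^{\kappa+\delta}\hat S_\delta(\lambda)$ extends from
$\lambda>a$ to $\lambda>\omega_+$. By Definition \ref{def}, $S_\delta$ is a
$(\kappa+\delta)$-times integrated semigroup.

Conversely, assume $(ii)$ or $(iii)$. The last part of the preceding proof gives
$(i)$, with $a=\omega_+$, once we know that $S_1(0)=0$. The bound
$\|S_\delta(t)-S_\delta(0)\|\leq Ct^{\alpha+\delta}e^{\omega_+t}$ shows that
$\lambda\hat S_\delta(\lambda)\to S_\delta(0)$ as $\lambda\to\infty$. Taking
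$\delta=1$ and $\delta=1/2$, we get
$S_1(0)=\lim r(\lambda)=\lim\lambda^{-1/2}\cdot\lambda\hat S_{1/2}(\lambda)=0$.
\end{proof}

The proof of the generation theorem is now complete. It also yields the
description of the rate at the origin given in \cite[Theorem 2.6]{Cachia}, with
no loss in the constant.

\begin{corollary}
Let $S$ be a $\kappa$-times integrated semigroup with pseudo-resolvent $R$, and
let $0\leq\alpha\leq\kappa$, $\omega\in\mathbb R$ and $M>0$. Then
$\|S(t)\|\leq Mt^\alpha e^{\omega t}$ for all $t>0$ if and only if (\ref{HY})
holds for some $a$.
\end{corollary}

\begin{proof}
Necessity follows by differentiating $\hat S$ under the integral sign.
Conversely, Theorem \ref{lap} provides $F_1$ with
$\lambda\hat F_1(\lambda)=\hat S(\lambda)$ for large $\lambda$ and
$\|F_1(t)-F_1(s)\|\leq M\int_s^tw(u)\,du$. Continuous functions whose Laplace
transforms agree on a half-line are equal \cite[\S1.7]{ABHN}, so
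$F_1(t)x=\int_0^tS(u)x\,du$ for $x\in X$. Divide the estimate by $t-s$ and let
$s\to t$.
\end{proof}

\section{Examples}\label{examples}

\subsection{The cases $\delta>1$ and $\omega<0$}

The restrictions in assertion $(ii)$ of the two theorems cannot be dropped.

\begin{proposition}
Suppose that $\delta>1$, or that $\delta>0$ and $\omega<0$. If $r$ satisfies
(\ref{W}) and $r(\lambda)=\lambda^\delta\hat F_\delta(\lambda)$ for some
$F_\delta$ satisfying (\ref{Holder}), then $r=0$.
\end{proposition}

\begin{proof}
If $\delta>1$, then (\ref{Holder}) shows that $F_\delta'=0$. If $\omega<0$, it
shows that $F_\delta(s)=\lim_{t\to\infty}F_\delta(t)$ for every $s$. In both
cases $F_\delta$ is a constant $c$, so $r(\lambda)=\lambda^{\delta-1}c$. As
$r(\lambda)=O(1/\lambda)$ by (\ref{W}), we have $c=0$.
\end{proof}

For instance, $X=\mathbb C$, $R(\lambda)=1/(\lambda-\omega)$ and $\kappa=\alpha=0$
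satisfy (\ref{HY}) with $M=1$, and contradict the unrestricted statement. For
$\alpha=0$, the restriction $\delta\leq1$ and a modified bound for $\omega<0$ are
standard; see for example \cite[\S1.1]{Kostic}.

For $\delta>1$ and $\omega\geq0$, the theorem does hold if H\"older continuity of
order $\delta$ is understood in terms of derivatives. Indeed,
$g_{\delta+1}(t-\cdot)=\int_0^tg_\delta(s-\cdot)\,ds$ in $L$, and applying $T$
gives $F_{\delta+1}'=F_\delta$. So if $m$ is the integer with
$0<\delta-m\leq1$, then $F_\delta^{(m)}=F_{\delta-m}$ satisfies (\ref{Holder})
with exponent $\delta-m$.

\subsection{Concluding remark}

Besides elementary integration theory and calculus, the proof of Theorem
\ref{lap} uses only Weierstrass' theorem, and $\alpha>0$ costs no more than
$\alpha=0$. The other methods known to us each require more.

\begin{itemize}
\item The proof in \cite{Cachia} needs a lemma on fractional integrals, Widder's
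theorem, the passage through the bidual and the uniqueness theorem.

\item The Post-Widder proof for $\alpha=0$ in \cite[\S2.2]{ABHN} uses the same
functions $f_n$, but integrates them against exponentials. To show that the
result tends to $r(\lambda)$, it computes the derivatives of
$u^{n-1}e^{-n\lambda/u}$, controls the boundary terms of $n$ integrations by
parts, and applies the Post-Widder inversion theorem. Identity (\ref{taylor})
replaces all three steps.

\item Inversion by a Yosida type series (cf.\ \cite{Bob}) requires a power series
expansion of $r$. For $\alpha>0$ it also requires a further limiting argument,
because the majorant of the series is not a multiple of $w$.

\item One can apply Bernstein's theorem to
$M\hat w\pm{\rm Re}\langle r,x'\rangle$ for $\|x'\|\leq1$, but this moves the
difficulty into that theorem. Its proof by Taylor's formula needs
(\ref{taylor}) and, in addition, Helly's selection theorem.
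\end{itemize}

Our description of \cite{Bob,Choj,Dubuc,Kis1,Kis2} rests on their published
summaries and on the standard forms of these methods, not on a line-by-line
comparison. No priority is claimed for the individual ingredients.

\end{document}
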